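\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\intZ}{\mathbb{Z}}
\newcommand{\ita}{\mathrm{Im}\,\tau}
\newcommand{\rta}{\mathrm{Re}\,\tau}
\newcommand{\Qbar}{\overline{Q}}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\tb}{\bar\theta}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\order}[1]{\mathcal{O}\left({#1}\right)}
\newcommand{\Y}[2]{Y^{({#1})}_{1_{#2}}}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Large and small hierarchies from a single modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study radiative moduli stabilization in models with finite modular symmetry.
To accommodate the flavor hierarchies together with a QCD axion,
Higaki et al.\ used two moduli, at $\ita\simeq3$ and $15$,
and an input ratio of scales of $10^{-9}$.
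We show that one modulus is enough and that this ratio can be unity.
We first minimize the one-loop potential to all orders in $q=e^{2\pi i\tau}$.
With one mass term per modulus, its minima form an exactly flat valley.
The shift of the QCD angle therefore comes from other corrections, and it is linear in $q$.
We then show that a mass term of weight 12 stabilizes the modulus at $\ita=21.6$.
In this vacuum the Yukawa couplings scale as integer powers of
$\lambda=(2\,\ita)^{-1/2}=0.15$, while $|q|=\lambda^{72}=1.4\times10^{-59}$.
In an explicit model with weights up to 13, these powers match the nine
charged-fermion masses and the three quark mixing angles within a factor of four.
At every loop order, the shift of the QCD angle is suppressed by $|q|$,
which is eighteen orders of magnitude smaller than for the axion of the two-moduli vacuum.
\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

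In modular flavor models, Yukawa couplings are modular forms of a modulus
$\tau$~\cite{Feruglio:2017spp}.
For large $\ita$, a form with charge $t$ under the residual symmetry $\intZ_N^T$
behaves as $q^{t/N}$, where $q=e^{2\pi i\tau}$.
This gives a Froggatt-Nielsen (FN) mechanism~\cite{Froggatt:1978nt}
with the small parameter $|q|^{1/N}$~\cite{Novichkov:2021evw}.
At level six, the fermion masses then point to $\ita\sim3$~\cite{Kikuchi:2023cap,Abe:2023dvr}.

Higaki, Kawamura and Kobayashi~\cite{HKK} found that the Coleman-Weinberg (CW) potential
of vector-like matter can stabilize the modulus at large $\ita$,
and that $\rta$ can then be the QCD axion.
The mechanism has since been applied to the majoron~\cite{JK} and to inflation~\cite{Inflation}.
The axion of Ref.~\cite{HKK} needs $\ita\simeq13$,
where $|q|^{1/N}$ is far too small for the flavor structure.
Those authors suggested a large level $N$ as one way out and left the construction open.
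Higaki, Kawamura, Kobayashi, Nasu and Sakuma~\cite{HKKNS} instead introduced several moduli.
They obtained a vacuum at $(\ita_1,\ita_2)\simeq(2.96,14.8)$,
with one modulus for each purpose,
by taking the renormalization scale $\mu$ to be $10^{-9}$ times the vector-like mass parameter $\Lambda_Q$.
They estimated the shift of the QCD angle to be proportional to $|q_1q_2|$,
which led to the condition $\ita_1+\ita_2\gtrsim16$.

In this paper, we obtain both hierarchies from one modulus,
using the same form of the K\"ahler potential, superpotential and CW potential.
A canonically normalized coupling is proportional to $(2\,\ita)^{k/2}|q|^{t/N}$,
where $k$ is its weight.
The CW potential fixes exactly such a combination, so that in the vacuum
the exponential factor equals a power of $2\,\ita$.
The small hierarchy is then set by $(2\,\ita)^{-1/2}$ and the large one by $e^{-2\pi\ita}$.
Table~\ref{tab:compare} compares the outcome with the earlier vacua.
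We also solve the minimization problem of Ref.~\cite{HKKNS} without truncating the $q$-expansion,
for any number of moduli.
This shows that the $|q_1q_2|$ shift is absent, and we derive the condition which replaces it.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc}
\hline
 & moduli & $\mu/\Lambda_Q$ & $\ita$ & $|q|$ & flavor hierarchy\\
\hline
Ref.~\cite{HKK}   & 1 & $10^{-2}$ & $13$   & $\sim10^{-36}$ & none\\
Ref.~\cite{HKKNS} & 2 & $10^{-9}$ & $14.8$ & $4\times10^{-41}$ & other modulus\\
this work         & 1 & $1$       & $21.6$ & $1.4\times10^{-59}$ & same modulus\\
\hline
\end{tabular}
\caption{Radiatively stabilized vacua with a QCD axion.
The values of $\ita$ and $|q|$ refer to the modulus which contains the axion.}
\label{tab:compare}
\end{table}

Several ingredients are known.
Powers of $2\,\ita$ from canonical normalization were used for quark masses,
at $\ita=\order{1}$, in Refs.~\cite{Abe:2023ilq,FST}.
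Modular weights act as FN charges in models with an additional flavon~\cite{King:2020qaj,Kuranaga:2021ujd}.
An axion associated with a flavor symmetry appears in Refs.~\cite{Ema:2016ops,Calibbi:2016hwq},
and in a modular model with an extra $U(1)$ in Ref.~\cite{Ahn:2023iqa}.
Modular symmetry can also address the strong CP problem and the quark hierarchies
without an axion~\cite{FST,LRS}, with the value of $\tau$ taken as an input.
What is new here is that one radiatively determined value of $\tau$
supplies both the FN parameter and the protection of the axion.

Section~\ref{sec:modular} fixes the notation.
Section~\ref{sec:radiative} gives the exact minima of the CW potential.
In Section~\ref{sec:model} we construct the model and derive the shift of the QCD angle.
We conclude in Section~\ref{sec:conclusion}.
The modular forms are collected in Appendix~\ref{app:forms}.

\section{Finite modular symmetry}
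\label{sec:modular}

An element $\gamma\in\mathrm{SL}(2,\intZ)$ maps $\tau$ to $(a\tau+b)/(c\tau+d)$.
A singlet modular form of weight $k$ obeys
\begin{align}
 \Y{k}{t}(\gamma\tau)=(c\tau+d)^k\rho_t(\gamma)\,\Y{k}{t}(\tau),
 \qquad \rho_t(T)=e^{2\pi it/N},
\end{align}
where $T:\tau\to\tau+1$, and $\rho_t$ is a one-dimensional representation
of the finite modular group $\Gamma_N$ or of its double cover $\Gamma_N'$.
We write
\begin{align}
 \sigma:=\rta,\qquad x:=2\,\ita,\qquad q=e^{2\pi i\sigma-\pi x}.
\end{align}
As in Refs.~\cite{HKKNS,JK,Inflation}, the leading Fourier coefficient is set to one:
\begin{align}
\label{eq:qexp}
 \Y{k}{t}(\tau)=q^{t/N}f(q),\qquad f(q)=1+bq+\order{q^2},\qquad 0\le t<N .
\end{align}
From here on, $b$ denotes this expansion coefficient.
We return to the choice of normalization in Section~\ref{sec:norm}.

A chiral superfield $\Phi$ with labels $(t_\Phi,k_\Phi)$ has weight $-k_\Phi$
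and belongs to $1_{-t_\Phi}$.
In units of the reduced Planck mass $M_p$, the K\"ahler potential is
\begin{align}
\label{eq:K}
 K=-h\log x+\sum_\Phi x^{-k_\Phi}\,\Phi^\dagger\Phi,\qquad h\in\mathbb N .
\end{align}
Invariance of $e^K|W|^2$ requires the coefficient of a monomial in $W$ to have
\begin{align}
\label{eq:selection}
 t\equiv\sum t_\Phi \pmod N,\qquad k=\sum k_\Phi-h .
\end{align}
After including $e^{K/2}$ and normalizing the fields, this coefficient becomes $x^{k/2}\Y{k}{t}$.
For several moduli $\tau_i$, there is one such factor for each $i$.

\section{Radiative moduli stabilization}
\label{sec:radiative}

Following Refs.~\cite{HKK,HKKNS}, we take $n$ moduli and $A$ vector-like pairs with
\begin{align}
\label{eq:X}
 W=\Lambda_Q\sum_{a=1}^A\prod_{i=1}^n\Y{k_a^i}{t_a^i}(\tau_i)\,\Qbar_aQ_a,
 \qquad
 X_a:=\frac{m_{Q_a}^2}{\Lambda_Q^2}=\prod_{i}x_i^{k_a^i}\Big|\Y{k_a^i}{t_a^i}(\tau_i)\Big|^2 .
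\end{align}
The soft masses $m_a$ do not depend on the moduli and satisfy $0<m_a<\mu$.
Here $\mu$ is the $\overline{\rm MS}$ scale at which the tree-level potential
of the moduli vanishes~\cite{JK}.
The CW potential is
\begin{align}
\label{eq:VCW}
 V_\CW&=\frac{\Lambda_Q^4}{16\pi^2}\sum_aU_a(X_a),\\
 U_a(X)&=\frac12(X+\alpha_a)^2\Big[\log(X+\alpha_a)+L-\frac32\Big]
        -\frac12X^2\Big[\log X+L-\frac32\Big],\notag
\end{align}
with $\alpha_a=m_a^2/\Lambda_Q^2$ and $L=\log(\Lambda_Q^2/\mu^2)$.
Its derivatives are
\begin{align}
 U_a'(X)=\int_X^{X+\alpha_a}(\log u+L)\,du,\qquad
 U_a''(X)=\log\Big(1+\frac{\alpha_a}{X}\Big)>0 .
\end{align}
Thus $U_a'$ increases strictly from a negative value at $X=0$ to $+\infty$,
and $U_a$ has a unique minimum $X_a^*$.
At that point the integrand must change sign within the range of integration, so
\begin{align}
\label{eq:Xstar}
 \mu^2-m_a^2<\Lambda_Q^2X_a^*<\mu^2 .
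\end{align}
It follows that
\begin{align}
\label{eq:M}
 \mathcal M=\{\,\tau : X_a(\tau)=X_a^*\ \text{for all }a\,\}
\end{align}
is exactly the set of global minima of $V_\CW$, whenever it is not empty.\footnote{
If a modular form has zeros in the interior of the moduli space,
$\mathcal M$ can have further components around them, degenerate at one loop.
As in Refs.~\cite{HKK,HKKNS}, we work on the component at large $\ita$.}

\subsection{Single modulus case}
\label{sec:single}

Let $n=A=1$ and $k,t>0$. From Eq.~\eqref{eq:qexp},
\begin{align}
 \log X=k\log x-\frac{2\pi t}{N}x+2\,\mathrm{Re}\log f(q),
\end{align}
and hence
\begin{align}
\label{eq:dX}
 \partial_x\log X&=-2s+\order{|q|},\qquad s:=\frac{\pi t}{N}-\frac{k}{2x},\\
 \partial_\sigma\log X&=-4\pi b|q|\sin2\pi\sigma+\order{|q|^2}.\notag
\end{align}
For $f=1$, the solution of $X=X^*$ with $s>0$ is~\cite{HKK}
\begin{align}
\label{eq:x0}
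 x_0=-\frac{kN}{2\pi t}\,\Wcal_{-1}\Big(-\frac{2\pi t}{kN}(X^*)^{1/k}\Big),
\end{align}
where $\Wcal_{-1}$ is the lower real branch of the Lambert function.
If $|q|$ is small there, the full $X$ also decreases strictly with $x$.
The equation $X=X^*$ then has one solution near $x_0$ for every $\sigma$,
\begin{align}
\label{eq:valley}
 x(\sigma)=x_0+\frac bs|q|\cos2\pi\sigma+\order{|q|^2}.
\end{align}
By Eq.~\eqref{eq:M}, $V_\CW$ is exactly constant along this curve.

Ref.~\cite{HKKNS} observed that the Hessian has a zero eigenvalue.
It also obtained an $\order{|q|^2}$ potential for $\sigma$, as did Ref.~\cite{JK},
by setting $x=x_0$:
\begin{align}
 U(X)-U(X^*)\simeq2U''(X^*)\big(bX^*|q|\cos2\pi\sigma\big)^2 .
\end{align}
This is the energy needed to stay on the straight line $x=x_0$
instead of following the curve~\eqref{eq:valley}.
It disappears when the heavy field $x$ is integrated out.

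\subsection{Multi moduli case}
\label{sec:multi}

The same holds for any $n=A$. The equations defining $\mathcal M$ are $G+R=0$, where
\begin{align}
 G_a(x)&=\sum_i\Big(k_a^i\log x_i-\frac{2\pi t_a^i}{N_i}x_i\Big)-\log X_a^*,\\
 R_a(x,\sigma)&=2\sum_i\mathrm{Re}\log f_a^i(q_i).\notag
\end{align}
Suppose that $G(x^0)=0$ and that $J=\partial_xG(x^0)$ is invertible.
Suppose also that, on a ball of radius $r$ around $x^0$ and for all $\sigma$,
\begin{align}
\label{eq:contraction}
 \|J^{-1}\|\big(\|\partial_xG-J\|+\|\partial_xR\|\big)\le\frac12,
 \qquad \|J^{-1}\|\,\|R\|\le\frac r2 .
\end{align}
Then $x\mapsto x-J^{-1}(G+R)$ is a contraction of this ball into itself.
Its unique fixed point $x(\sigma)$ is smooth and periodic in $\sigma$.
Thus $\mathcal M$ contains a torus on which all the $\sigma_i$ take arbitrary values.

Since $R$ and $\partial_xR$ are of order $\max|b_a^iq_i|$,
Eq.~\eqref{eq:contraction} is a weak requirement.
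The two vacua of Ref.~\cite{HKKNS} have $N_i=6$, $k_a^i=10$, and
\begin{align}
 (t_a^i)=\begin{pmatrix}3&3\\5&1\end{pmatrix},\ \ x^0\simeq(6.86,6.86);
 \qquad
 (t_a^i)=\begin{pmatrix}0&3\\5&2\end{pmatrix},\ \ x^0\simeq(5.92,29.6),
\end{align}
where $a$ labels the rows.
In the maximum norm and with $r=0.1$, both satisfy
$\|J^{-1}\|<1$, $\|\partial_xG-J\|<0.05$ and $\|R\|,\|\partial_xR\|<10^{-4}$.\footnote{
The closed form for $x^0$, given for $n=2$ in Ref.~\cite{HKKNS}, extends to all $n$.
Take $N_i=N$, $X_a^*=X^*$, $k_a^i=k^i>0$, $\kappa=\sum_ik^i$ and an invertible matrix $t$.
The differences $G_a-G_{a'}$ vanish if and only if $x^0=\varrho v$,
where $v=t^{-1}(1,\dots,1)^T$, so all $v_i$ must be positive.
The remaining equation gives
$\varrho=-\frac{\kappa N}{2\pi}\Wcal_{-1}\big(-\frac{2\pi}{\kappa N}(X^*/\prod_iv_i^{k^i})^{1/\kappa}\big)$.
If the argument exceeds $-1/e$, then
$\det J=\det(-2\pi t/N)\,[1-\kappa N/(2\pi\varrho)]\neq0$.}

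Now let the pairs be colored, and add the QCD potential $\chi(1-\cos\tb)$ with $\chi>0$ and
\begin{align}
 \tb=\theta_0+2\pi\sum_{a,i}\frac{t_a^i}{N_i}\sigma_i+\sum_{a,i}\arg f_a^i(q_i).
\end{align}
On the surface $x=x(\sigma)$, the angle $\tb$ is continuous in $\sigma\in\mathbb R^n$
and unbounded in both directions, so it vanishes somewhere.
Such a point minimizes the CW and QCD potentials simultaneously.
The shift of the QCD angle is therefore
\begin{align}
 \Delta\theta=0
\end{align}
to all orders in $q_i$ and $\alpha_a$, for any $\theta_0$.
This is true even at $\ita_1=\ita_2\simeq3.43$.

The potential~\eqref{eq:VCW} with $n=A$ thus does not impose the condition
$\ita_1+\ita_2\gtrsim16$.
The axion quality is decided by corrections which are not functions of the $X_a$ alone.
Such corrections arise, for instance, when the Yukawa couplings of the Standard Model (SM)
involve other modular forms.
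We include them in Section~\ref{sec:quality}.

\section{Hierarchies from a single modulus}
\label{sec:model}

We now take one modulus and the singlets of $\Gamma'_{12}$, so that $N=12$.
There is one pair $(Q,\Qbar)$, with soft mass $m$ and
\begin{align}
\label{eq:WQ}
 W_Q=\Lambda_Q\Y{12}{2}(\tau)\,\Qbar Q,\qquad \Y{12}{2}=\eta^4E_{10}.
\end{align}
The pair is neutral under the SM gauge group,
and a conserved $Q$ number forbids its mixing with SM fields.
Up to a relative correction of $\order{|q|}$, we have $X=x^{12}|q|^{1/3}$.
In terms of $\lambda:=x^{-1/2}$, this reads $|q|^{1/12}=X^{1/4}\lambda^6$.
Any other canonically normalized form therefore has the size
\begin{align}
\label{eq:master}
 x^{k/2}\big|\Y{k}{t}\big|=X^{t/4}\,\lambda^{6t-k}\,\big[1+\order{|q|}\big].
\end{align}

We choose $\mu=\Lambda_Q\gg m$. Then $X^*\simeq1$ by Eq.~\eqref{eq:Xstar},
and the integer $6t-k$ acts as an FN charge.
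The vacuum condition becomes $x_0=(36/\pi)\log x_0$, which contains no continuous parameter.
Its large root is $x_0=43.137$, and so
\begin{align}
\label{eq:vacuum}
 \ita=21.57,\qquad \lambda=0.1523,\qquad |q|=\lambda^{72}=1.4\times10^{-59}.
\end{align}
The equality of $\mu$ and $\Lambda_Q$ need not be precise.
A factor of two between them changes $x_0$ by about $4\%$,
and otherwise enters Eq.~\eqref{eq:master} as $(\mu/\Lambda_Q)^{t/2}$.

\subsection{Flavor structure}
\label{sec:flavor}

\begin{table}[t]
\centering
\begin{tabular}{c|cccccccc}
\hline
 & $q_L$ & $u^c$ & $d^c$ & $\ell_L$ & $e^c$ & $H_{u,d}$ & $Q$ & $\Qbar$\\
\hline
$t_\Phi$ & $(2,1,1)$ & $(1,1,-1)$ & $(1,1,1)$ & $(0,0,0)$ & $(2,2,2)$ & $0$ & $0$ & $2$\\
$\hat k_\Phi$ & $(8,3,5)$ & $(3,5,-5)$ & $(5,5,5)$ & $(0,0,0)$ & $(6,8,10)$ & $0$ & $0$ & $12$\\
\hline
\end{tabular}
\caption{Charges and weights, for even $h$.
We set $k_\Phi=\hat k_\Phi$ for $q_L$ and $\ell_L$,
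and $k_\Phi=\hat k_\Phi+h/2$ for the other fields.
The weight of each coupling in the text is then the sum of the $\hat k_\Phi$.}
\label{tab:charges}
\end{table}

We assign the fields of the minimal supersymmetric SM as in Table~\ref{tab:charges}
and impose matter parity.
The mixed anomalies of $\intZ_{12}^T$ with $SU(3)_C$ and $SU(2)_L$ vanish modulo 12, because
\begin{align}
\label{eq:anomaly}
 \sum(2t_{q_L}+t_{u^c}+t_{d^c})=12,\qquad
 \sum(3t_{q_L}+t_{\ell_L})+t_{H_u}+t_{H_d}=12 .
\end{align}
By Eq.~\eqref{eq:selection} and Appendix~\ref{app:forms},
each Yukawa coupling admits at most one modular form.
With rows labeled by the doublets, and with a free complex coefficient $c_{ij}$
understood in each entry, the matrices in the superpotential are
\begin{align}
 Y_u&=\begin{pmatrix}
 \Y{11}{3}&\Y{13}{3}&0\\[3pt]
 \Y{6}{2}&\Y{8}{2}&0\\[3pt]
 \Y{8}{2}&\Y{10}{2}&1\end{pmatrix},
 \qquad
 Y_d=\begin{pmatrix}
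 \Y{13}{3}&\Y{13}{3}&\Y{13}{3}\\[3pt]
 \Y{8}{2}&\Y{8}{2}&\Y{8}{2}\\[3pt]
 \Y{10}{2}&\Y{10}{2}&\Y{10}{2}\end{pmatrix},\\
 (Y_e)_{ij}&=\Y{4+2j}{2}.\notag
\end{align}
The two zeros occur because there are no forms with $(t,k)=(1,3)$ or $(0,-2)$.
The top Yukawa coupling is a constant.
So are the coefficients of $H_uH_d$ and of the Weinberg operator,
and the neutrino mass matrix is therefore unconstrained.

The phases $e^{2\pi it\sigma/12}$ can be absorbed in the fields,
since in every entry $t$ is the sum of the integers $t_\Phi$ in the table.
Equation~\eqref{eq:master} then gives the canonical couplings
\begin{align}
\label{eq:texture}
 y^u\sim\begin{pmatrix}\lambda^7&\lambda^5&0\\ \lambda^6&\lambda^4&0\\ \lambda^4&\lambda^2&1\end{pmatrix},\quad
 y^d\sim\begin{pmatrix}\lambda^5&\lambda^5&\lambda^5\\ \lambda^4&\lambda^4&\lambda^4\\ \lambda^2&\lambda^2&\lambda^2\end{pmatrix},\quad
 y^e\sim\begin{pmatrix}\lambda^6&\lambda^4&\lambda^2\\ \lambda^6&\lambda^4&\lambda^2\\ \lambda^6&\lambda^4&\lambda^2\end{pmatrix}.
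\end{align}
These are FN textures with the familiar charges $(3,2,0)$ for the quark doublets,
whose differences give the orders of the quark mixing angles.
The product of the $j$ largest singular values of each matrix
is of the order of its largest $j\times j$ minor.
For generic $c_{ij}=\order{1}$, this yields the powers in Table~\ref{tab:data}.
All twelve ratios of the data to these powers lie between $0.30$ and $3.9$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccc||c|ccc}
\hline
 & data & power & ratio & & data & power & ratio\\
\hline
$y_u$ & $3.0\times10^{-6}$  & $\lambda^7$ & $1.6$  & $y_e$      & $1.00\times10^{-5}$ & $\lambda^6$ & $0.81$\\
$y_c$ & $1.46\times10^{-3}$ & $\lambda^4$ & $2.7$  & $y_\mu$    & $2.12\times10^{-3}$ & $\lambda^4$ & $3.9$\\
$y_t$ & $0.54$              & $1$         & $0.54$ & $y_\tau$   & $3.6\times10^{-2}$  & $\lambda^2$ & $1.6$\\
$y_d$ & $2.45\times10^{-5}$ & $\lambda^5$ & $0.30$ & $|V_{us}|$ & $0.225$             & $\lambda$   & $1.5$\\
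$y_s$ & $4.85\times10^{-4}$ & $\lambda^4$ & $0.90$ & $|V_{cb}|$ & $3.58\times10^{-2}$ & $\lambda^2$ & $1.5$\\
$y_b$ & $3.54\times10^{-2}$ & $\lambda^2$ & $1.5$  & $|V_{ub}|$ & $3.15\times10^{-3}$ & $\lambda^3$ & $0.89$\\
\hline
\end{tabular}
\caption{Central values at $2\times10^{16}$~GeV for $\tan\beta=5$,
compared with powers of $\lambda=0.1523$.
The Yukawa couplings quoted in Ref.~\cite{Okada:2020rjb} have been divided by $\sin\beta$ or $\cos\beta$.
A different superpartner spectrum changes them by factors of order one.}
\label{tab:data}
\end{table}

The central values, including the CP phase, can be reproduced exactly.
Take $c^u$ and $c^e$ to be diagonal, with the ratios in Table~\ref{tab:data} as entries.
Take $c^d_{ij}=V^*_{ij}y_j/\lambda^{p_i}$, where $V$ is the quark mixing matrix,
$y_j=(y_d,y_s,y_b)$ and $p_i=(5,4,2)$. Then
\begin{align}
 |c^d|\simeq\begin{pmatrix}0.29&1.34&1.36\\0.01&0.88&2.36\\0.00&0.00&1.53\end{pmatrix}.
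\end{align}
The small entries below the diagonal are not a tuning.
The three $d^c$ have equal quantum numbers,
so any $c^d$ can be made triangular by a change of basis.

\subsection{Axion quality}
\label{sec:quality}

Replace $f(q)$ by $f(zq)$ in every modular form, where $z$ is a spurion whose actual value is $1$.
For any real $\omega$, the transformation
\begin{align}
\label{eq:PQ}
 \tau\to\tau+\omega,\qquad \Phi\to e^{-2\pi it_\Phi\omega/12}\,\Phi,\qquad z\to e^{-2\pi i\omega}z
\end{align}
leaves $K$ and $W$ invariant.
It also preserves the $\tau$-independent soft masses,
and trilinear soft terms built from the same forms as the Yukawa couplings.
This is the accidental Peccei-Quinn symmetry of Ref.~\cite{HKK}, extended to the SM fields.
It holds for the kinetic term of the modulus as well, and hence also for loops of the modulus.
At every loop order, the potential can therefore depend on $\sigma$
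only through $zq$ and its conjugate.
Expanding in $z$ and setting $z=1$, we find
\begin{align}
\label{eq:Vfull}
 V&=V_\CW(X)+\Delta V+\chi\,(1-\cos\tb),\\
 \Delta V&=F_0(x)+2\,\mathrm{Re}\big[F_1(x)\,q\big]+\order{|q|^2}.\notag
\end{align}
Here $\Delta V$ collects all corrections to $V_\CW$ which do not depend on $\tb$.

By Eq.~\eqref{eq:anomaly}, $\det(Y_uY_d)\propto q\,[1+\order{q}]$.
The SM quarks thus supply the coupling of $\sigma$ to QCD:
\begin{align}
\label{eq:thetabar}
 \tb=\theta_0+2\pi\nu\sigma+\order{|q|},\qquad \nu=1 .
\end{align}
As in Ref.~\cite{HKK}, we assume that the anomaly of the modular weights is canceled
without adding a term linear in $\sigma$ to $\tb$.\footnote{
A threshold proportional to $\log\eta^{24}$ in the gauge kinetic function
would shift $\nu$ by an integer, see Ref.~\cite{LRS}.
The bound below holds for every $\nu\ne0$.}

For $m\ll m_Q$, we have $V_\CW=V_0X(\log X-1)$, where $V_0=m^2m_Q^2/(16\pi^2)$
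and $m_Q\simeq\Lambda_Q$ is the mass in the vacuum.
Consider the ring $|\log X|\le1$ around the valley, with $\sigma$ taken modulo 1.
On its two edges, $V_\CW$ exceeds its minimum by at least $(1-2/e)V_0>V_0/4$.
The full potential therefore has a minimum inside the ring
whenever the other terms vary by less than $V_0/4$ over it.

Each canonical coupling $g$ of the model has $|\partial_x\log g|<1$ and $|b|\le508$,
see Appendix~\ref{app:forms}.
We accordingly define the relative size of the corrections by
\begin{align}
\label{eq:xi}
 \xi:=\frac1{V_0}\max\Big(|F_0'|,\ \frac{|F_1|}{508}\Big),
\end{align}
evaluated at the minimum. The CW potential governs the stabilization when $\xi\ll1$.

To find $\tb$, we differentiate along the curves of constant $X$.
By Eq.~\eqref{eq:dX}, this derivative is
\begin{align}
 D:=\partial_\sigma-\frac{\partial_\sigma X}{\partial_xX}\,\partial_x
  =\partial_\sigma-\Big[\frac{2\pi b}{s}|q|\sin2\pi\sigma+\order{|q|^2}\Big]\partial_x ,
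\end{align}
where $b=-268$ and $s=0.385$ belong to the form in Eq.~\eqref{eq:WQ}.
Since $DV_\CW=0$ identically, every stationary point obeys
\begin{align}
 \chi\sin\tb\;D\tb+(1-\cos\tb)\,D\chi+D\Delta V=0 .
\end{align}
Here $D\tb=2\pi\nu+\order{|q|}$, while $D\chi$ and $D\Delta V$ are $\order{|q|}$
by the symmetry~\eqref{eq:PQ}.
Hence $\sin\tb=\order{|q|}$.
The solution near $\tb=\pi$ is a maximum along the valley.
For the solution $\tb=\Delta\theta$ near zero, the second term is $\order{|q|^3}$, and we obtain
\begin{align}
\label{eq:shift}
 \nu\chi\,\Delta\theta=\frac bsF_0'\,|q|\sin2\pi\sigma+2\,\mathrm{Im}(F_1q)+\order{|q|^2}.
\end{align}
As a check, a correction $\Delta V=P(X)$ has $F_0'=-2sXP'$ and $F_1=bXP'$.
The two terms then cancel, as Section~\ref{sec:single} requires.
The special case in which $\Delta V$ comes from a second vector-like pair
was treated in Ref.~\cite{HKK}.

We now insert Eqs.~\eqref{eq:vacuum} and \eqref{eq:xi}, together with
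$\chi=(75.5~\mathrm{MeV})^4$~\cite{GrillidiCortona:2015jxo}.
Without using any cancellation between the two terms, we find
\begin{align}
\label{eq:bound}
 |\Delta\theta|&\le\Big(\frac{|b|}{s}+1016\Big)\frac{\xi V_0|q|}{\chi}\\
 &\simeq5\times10^{-22}\;\xi\,
 \Big(\frac{m}{10^7\,\GeV}\Big)^2\Big(\frac{m_Q}{10^9\,\GeV}\Big)^2 .\notag
\end{align}
The reference masses are those of Ref.~\cite{HKKNS}.
For these masses, the shift is more than ten orders of magnitude below
the limit $10^{-10}$~\cite{Abel:2020pzs} throughout the regime $\xi\ll1$,
for any $\theta_0$.\footnote{
We bound only the shift caused by the potential of the modulus.
Low-energy CP-violating operators contribute separately, as for any QCD axion.}
In the two-moduli vacuum of Ref.~\cite{HKKNS}, the corresponding linear term
is proportional to $|q_2|\simeq4\times10^{-41}$,
which is $3\times10^{18}$ times our $|q|$.

This margin allows a heavy modulus.
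The canonical field is $\phi=\sqrt{h/2}\,M_p\log x$, and its mass is~\cite{HKK}
\begin{align}
 m_\phi=\frac{2sx_0}{\sqrt{8\pi^2h}}\,\frac{m\,m_Q}{M_p}
 \simeq\frac{15~\mathrm{TeV}}{\sqrt h}\Big(\frac{m}{10^7\,\GeV}\Big)\Big(\frac{m_Q}{10^{15}\,\GeV}\Big).
\end{align}
At this second reference point, Eq.~\eqref{eq:bound} gives
$|\Delta\theta|\lesssim5\times10^{-10}\,\xi$, so $\xi\lesssim0.05$ is sufficient.

We have not computed $\xi$, but dimensional analysis indicates that it is much smaller than this.
Loops of SM fields with soft masses up to $m$ contribute at most $\order{m^4}$,
that is, $\xi\lesssim(4\pi m/m_Q)^2$.
Exchange of the modulus inside the $Q$ loop gives
$\xi\sim(2sx_0)^2m_Q^2/(16\pi^2hM_p^2)$, about $10^{-6}$ for $m_Q=10^{15}$~GeV.

\subsection{Normalization of the modular forms}
\label{sec:norm}

Whether a coefficient is of order one depends on the normalization of the modular
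forms~\cite{Petcov:2023fwh}.
We have used the convention of Ref.~\cite{HKKNS}.
In this convention, some Yukawa couplings in Eq.~\eqref{eq:texture}
become non-perturbative at much smaller $\ita$,
although they are perturbative throughout the ring used above.
The coexistence of the two hierarchies does not rely on this feature,
as the following variant shows.

Let $\hat Y\propto\eta^2E_{10}$, which has $(t,k)=(1,11)$.
Normalize it so that the largest value of the invariant
$\hat\lambda:=x^{11/2}|\hat Y|$ on the moduli space is one.
Up to $\order{|q|}$, the maximum is at $x=66/\pi$, and
\begin{align}
 \hat\lambda=\big(ue^{1-u}\big)^{11/2},\qquad u=\frac{\pi x}{66}.
\end{align}
Give a field of FN charge $p$ the labels $(t_\Phi,\hat k_\Phi)=(p,11p)$,
and choose the form $\hat Y^p$ for each entry $\lambda^p$ of Eq.~\eqref{eq:texture}.
Every canonical Yukawa coupling is then bounded by $|c_{ij}|$ on the whole moduli space.
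Take the pair to be colored, with mass $\Lambda_Q\hat Y^2$.
The color anomaly is $22+2\equiv0\pmod{12}$, so that $\nu=2$,
and the vacuum has $\hat\lambda^2\simeq\mu/\Lambda_Q$.
The value $\hat\lambda=0.15$ corresponds to $u\simeq2.075$, or $\ita\simeq21.8$.
Both hierarchies thus have essentially the same sizes as before.
In this variant, however, the weights are larger and the FN parameter is an input.

\section{Conclusion}
\label{sec:conclusion}

We have shown that one radiatively stabilized modulus can generate the flavor hierarchies
and provide a QCD axion of high quality.
The second modulus of Ref.~\cite{HKKNS} and its ratio $\mu/\Lambda_Q=10^{-9}$ are both unnecessary.
For $\mu=\Lambda_Q$, a mass term of weight 12 fixes $\ita=21.6$.
The FN parameter is then $\lambda=(2\,\ita)^{-1/2}=0.15$,
and the breaking of the Peccei-Quinn symmetry is controlled by $|q|=\lambda^{72}$.
The model of Table~\ref{tab:charges} reproduces the charged-fermion masses
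and the quark mixing with coefficients of order one.

We have also determined the minima of the CW potential to all orders in $q$.
With as many mass terms as moduli, they contain an exactly flat torus
under the condition~\eqref{eq:contraction}, and this potential does not shift the QCD angle.
The leading shift comes from other corrections.
It is given by Eq.~\eqref{eq:shift} and bounded by Eq.~\eqref{eq:bound}.

These results share the assumptions of Refs.~\cite{HKK,HKKNS}:
the K\"ahler potential~\eqref{eq:K}, soft masses independent of $\tau$,
and no other sizable source of a potential for the modulus.
In particular, modular invariance alone allows superpotential operators with
$\sum t_\Phi\ge12$, which contain at least six fields and need not respect Eq.~\eqref{eq:PQ}.
Forms of very high weight can also compensate a power of $q$ by powers of $\ita$.
The size of such terms is a question for an ultraviolet completion.
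CP is violated explicitly in our model, and the coefficients $c_{ij}$ are not predicted.
The axion decay constant is $f_a=\sqrt{2h}\,M_p/(2\pi x_0)\sim10^{16}$~GeV,
so its abundance requires a small initial misalignment or late dilution, as in Ref.~\cite{HKK}.
It would be worth studying this cosmology together with the selection of the vacuum at large $\ita$.

\appendix

\section{Singlet modular forms of $\Gamma'_{12}$}
\label{app:forms}

We use the Dedekind function and the Eisenstein series,
\begin{align}
 \eta=q^{1/24}\prod_{j\ge1}(1-q^j),\qquad
 E_w=1+a_w\sum_{j\ge1}\Big(\sum_{d|j}d^{\,w-1}\Big)q^j,
\end{align}
where $a_w=240,\,-504,\,480,\,-264$ for $w=4,6,8,10$.
The function $\eta^{2t}$ has weight $t$ and transforms in $1_t$.
For even $t$, this representation is the singlet $1_{t/2}$ of $\Gamma_6$.

Let $0\le t\le11$.
The $q$-expansion of a form in $1_t$ starts at $q^{t/12}$ or higher,
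and $\eta$ has no zeros in the upper half-plane.
Hence $\Y{k}{t}/\eta^{2t}$ is a holomorphic form of level one and weight $w=k-t$.
The space of such forms is zero if $w$ is negative, odd or equal to $2$.
It is spanned by $1$ for $w=0$, and by $E_w$ for $w=4,6,8,10$~\cite{Serre}.
In the latter cases,
\begin{align}
 \Y{k}{t}=\eta^{2t}E_{k-t},\qquad b=a_{k-t}-2t .
\end{align}
The non-constant forms in the model of Table~\ref{tab:charges} are
\begin{center}
\begin{tabular}{c|cccccc}
\hline
$(t,k)$ & $(2,6)$ & $(2,8)$ & $(2,10)$ & $(2,12)$ & $(3,11)$ & $(3,13)$\\
form & $\eta^4E_4$ & $\eta^4E_6$ & $\eta^4E_8$ & $\eta^4E_{10}$ & $\eta^6E_8$ & $\eta^6E_{10}$\\
$b$ & $236$ & $-508$ & $476$ & $-268$ & $474$ & $-270$\\
\hline
\end{tabular}
\end{center}

Finally, we bound the higher Fourier terms of these six forms.
For $|q|\le10^{-4}$, we have $|E_w-1|\le504\sum_jj^{10}|q|^j<0.056$
and $|\prod_j(1-q^j)^{2t}-1|<10^{-3}$.
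Thus $\log f$ is holomorphic on this disk, with $|\log f|<0.07$.
By Cauchy's estimate, its $j$-th Taylor coefficient is at most $0.07\times10^{4j}$ in absolute value.
For $|q|\le10^{-5}$, this gives
\begin{align}
 |\log f-bq|<10^7|q|^2,\qquad \Big|q\frac{d\log f}{dq}-bq\Big|<2\times10^7|q|^2 .
\end{align}
In the vacuum~\eqref{eq:vacuum}, these remainders are smaller than $|bq|$
by more than fifty orders of magnitude.

\end{document}
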